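\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}
\newtheorem{assume}[thm]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\begin{document}
\title[Partial regularity beyond the Osgood condition]
{Global partial regularity for the Loglog-Euler and Log-Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chae, Constantin and Wu proved global regularity for the active scalar
equation with velocity $u=\nabla^\perp\Delta^{-1}P(\Lambda)\theta$ when
$P(\Lambda)=(\log(I+\log(I-\Delta)))^\gamma$ and $0\le\gamma\le1$. Their
theorem was later extended to symbols satisfying the Osgood condition
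$\int^\infty dr/(rP(r)\log r)=\infty$. We remove the factor $\log r$ from
this condition at the price of a closed set of measure zero. If
$\int^\infty dr/(rP(r))=\infty$, then every weak solution in
$L^1\cap L^\infty$ keeps the local regularity of its datum, for all time,
near almost every particle. This covers every $\gamma\ge0$, and also
$P(\Lambda)=\log(I-\Delta)$. For these equations and H\"older data we prove
in addition that $\nabla u$ stays in $L^p$ for all $1<p<\infty$. Finally,
local regularity propagates along every trajectory of every such solution
if and only if the Osgood condition holds.
\end{abstract}

\maketitle

\section{Introduction and statements of the main results}

We consider the initial-value problem
\begin{equation}\label{eq}
\left\{
\begin{array}{l}
\pp_t\theta+u\cdot\nabla\theta=0,\quad x\in\R^2,\ t>0,\\
u=\nabla^\perp\psi=(-\pp_2\psi,\pp_1\psi),\quad
\Delta\psi=P(\Lambda)\theta,\\
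\theta(x,0)=\theta_0(x),
\end{array}
\right.
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$ and $P(\Lambda)$ is the Fourier multiplier
with symbol $P(|\xi|)$. The following conditions are in force throughout.

\begin{assume}\label{ass}
The function $P$ is continuous and nondecreasing on $[0,\infty)$, and
\begin{enumerate}
\item $P$ is positive and smooth on $(0,\infty)$;
\item $|P^{(k)}(r)|\le C_k\,r^{-k}P(r)$ for all $r>0$ and $k\ge1$;
\item $rP'(r)/P(r)\to0$ as $r\to\infty$.
\end{enumerate}
\end{assume}

The choice $P=1$ gives the 2D Euler equation. The other main examples are
the Loglog-Euler and Log-Euler equations, whose symbols are
\begin{align}
P(r)&=\big(\log(1+\log(1+r^2))\big)^\gamma,\qquad\gamma\ge0,\label{loglog}\\
P(r)&=\big(\log(1+r^2)\big)^\gamma,\qquad\gamma\ge0.\label{log}
\end{align}

Chae, Constantin and Wu \cite{CCW} proved global regularity for
\eqref{loglog} with $\gamma\le1$, for data in $L^1\cap B^s_{q,\infty}$ with
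$s>1$ and $q>2$. Elgindi \cite{El} and Dabkowski, Kiselev, Silvestre and
Vicol \cite{DKSV} extended this, under mild side conditions, to symbols
satisfying the Osgood condition
\begin{equation}\label{osg}
\int_2^\infty\frac{dr}{r\,P(r)\log r}=\infty .
\end{equation}
Patch solutions in this range are studied in \cite{El,TXX}. When
\eqref{osg} fails, Miao, Tan, Xue and Xue \cite{MTXX} showed that patches
on the half-plane can become singular in finite time. For power symbols on
the half-plane see \cite{KRYZ,Zl}. We know of no large-time regularity
result for general smooth data when \eqref{osg} fails, as it does for
\eqref{loglog} with $\gamma>1$ and for \eqref{log} with $\gamma>0$.

\vskip .1in
We prove such a result under the weaker condition
\begin{equation}\label{weak}
\int_2^\infty\frac{dr}{r\,P(r)}=\infty ,
\end{equation}
which holds for \eqref{loglog} with every $\gamma$ and for \eqref{log} with
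$\gamma\le1$. Since a classical solution might break down in this range, we
work with weak solutions.

\begin{define}\label{def}
A \emph{weak solution} of \eqref{eq} is a function
$\theta\in L^\infty_{\rm loc}([0,\infty);L^1\cap L^\infty)$, weak-$*$
continuous in time with values in $L^\infty$, such that
$\theta(0)=\theta_0$ and $\pp_t\theta+\dv(u\theta)=0$ in distributions. A
\emph{trajectory} is a solution of $\dot x=u(x,t)$, and $x(0)$ is its
\emph{label}.

Suppose that $\theta_0\in C^s_{\rm loc}(U)$, where $U$ is open and
$s\in(0,\infty]$ is not an integer. A label $a\in U$ is \emph{regular on
$[0,T]$} if there are a trajectory $x(t)$ with label $a$ and a radius $r>0$
such that $u(\cdot,t)$ is Lipschitz and $\theta(\cdot,t)$ is $C^s$ on
$B(x(t),r)$, uniformly for $0\le t\le T$. The set of all other labels in
$U$ is denoted by $\Sigma_T$.
\end{define}

The velocity of a weak solution is continuous, and bounded on bounded time
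intervals, so some trajectory passes through every point. By Gronwall's
inequality a regular label has only one trajectory, and $\Sigma_T$ is
relatively closed in $U$.

\begin{thm}\label{main}
Assume \eqref{weak}, and let $\theta_0\in L^1\cap L^\infty$. Then
\eqref{eq} has a weak solution, and every weak solution has the following
properties.
\begin{enumerate}
\item[(a)] Almost every label $a$ has exactly one trajectory $X_t(a)$. For
each $t$ the map $X_t$ preserves Lebesgue measure, and
$\theta(X_t(a),t)=\theta_0(a)$ for almost every $a$.
\item[(b)] If $\theta_0\in C^s_{\rm loc}(U)$, then $\Sigma_T$ has measure
zero for every $T<\infty$. If $U$ is the whole space, then at every time
$\theta(\cdot,t)$ is $C^s_{\rm loc}$ outside a closed set of measure zero.
\item[(c)] If \eqref{osg} holds, then $\Sigma_T$ is empty. If moreover
$\theta_0\in C^\sigma$ for some $\sigma>0$, then $\nabla u$ is bounded on
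bounded time intervals.
\end{enumerate}
\end{thm}

Here and below $C^\sigma$ is the H\"older space on the whole space. Part
(c) contains the Lipschitz bound on which the theorem of \cite{CCW} rests,
because the data there are H\"older continuous. Part (b) is the main new
assertion. It implies that, for the Loglog-Euler equation with any $\gamma$
and any datum in $C_c^\infty$, almost every particle stays for all time in
the region where the solution is $C^\infty$ in space. There are also bounds
that hold across the exceptional set. Put
\[
\Phi(\lambda)=\int_1^\lambda\frac{dr}{r\,P(r)} .
\]

\begin{thm}\label{quant}
Assume \eqref{weak}, and let $\theta$ be a weak solution.
\begin{enumerate}
\item[(a)] Suppose that
$N=\|\theta_0\|_{L^1}+\|\theta_0\|_{L^\infty}+\|\nabla\theta_0\|_{L^\infty}$
is finite. Then $\theta(\cdot,t)$ is locally Lipschitz outside a closed null
set, and
\[
\big|\{x:\ |\nabla\theta(x,t)|>\lambda\|\nabla\theta_0\|_{L^\infty}\}\big|
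\le\exp\Big(-\frac{\Phi(\lambda)}{CNt}\Big)
\]
whenever $\Phi(\lambda)\ge2CNt>0$. The constant $C$ depends only on the
equation.
\item[(b)] Suppose that $P(r)\le C\log(2+r)$ and that
$\theta_0\in L^1\cap C^\sigma$ for some $\sigma\in(0,1)$. Then
$\nabla u\in L^\infty([0,T];L^p)$ for all $T<\infty$ and $1<p<\infty$.
\end{enumerate}
\end{thm}

The logarithm in \eqref{osg} comes from the failure of Riesz transforms to
be bounded on $L^\infty$. We avoid it by estimating the velocity at one
point at a time. In the following pointwise form of the extrapolation
inequality of \cite{CCW}, the logarithm can be replaced by a function that
is controlled by the $L^p$ norms of $\theta$ alone.

\begin{prop}\label{extra}
Let $\|\theta\|_{L^1}+\|\theta\|_{L^\infty}\le A$, and let $u$ be the
velocity of $\theta$. There is a function $H\ge0$, with
$\|H\|_{L^p}\le Cp\,\|\theta\|_{L^p}$ for $2\le p<\infty$, that has the
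following property. If at some point $x$
\[
|\theta(y)-c|\le L\,(E|y-x|)^\sigma\quad\mbox{for almost every }y,
\]
where $c\in\R$, $E\ge1$ and $0<\sigma\le1$, then
\[
\sup_{y\ne x}\frac{|u(y)-u(x)|}{|y-x|}
\le C_\sigma\,P(E)\,\big(A+L+\min\{H(x),\,A\log E\}\big).
\]
\end{prop}

If $E$ measures the distortion of the flow around a single trajectory, this
becomes a closed differential inequality for $E$. Incompressibility makes
$H$ integrable along almost every trajectory, and \eqref{weak} then keeps
$E$ finite. A second application of the same estimate shows that such a
trajectory is surrounded by a tube in which the solution is regular.

The idea of integrating a maximal function along trajectories is taken from
Crippa and De Lellis \cite{CDL}. One-sided difference quotients are used to
prove uniqueness of almost every trajectory by Caravenna and Crippa
\cite{CC} and by Bru\`e, Colombo and De Lellis \cite{BCD}. Linear transport
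under integrated Osgood conditions is treated by Li and Luo \cite{LL} and by
De Philippis and Franchi \cite{DF}. Theorem \ref{main}(a) is an application
of this circle of ideas. Theorem \ref{quant}(b) uses the principle that a
Sobolev flow propagates a logarithm of a derivative \cite{Le,BN}. The
propagation of local structure along a single trajectory of an Osgood field
is studied in \cite{DEL}.

\vskip .1in
Our last result shows that \eqref{osg} is the exact condition for the
exceptional set in Theorem \ref{main} to be always empty.

\begin{thm}\label{sharp}
Suppose that \eqref{osg} fails. Then there are a time $T_*<\infty$ and a weak
solution of \eqref{eq} with the following properties. Its datum has compact
support, vanishes near the origin, and is $C^\infty$ outside two segments
of the $x_1$-axis. The origin is a trajectory, and
\[
\theta(x,T_*)=-\sgn(x_1x_2)\quad\mbox{for almost every $x$ with }
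|x_2|<|x_1|<1 .
\]
In particular $0\in\Sigma_{T_*}$.
\end{thm}

The proof adapts the hyperbolic flow of Kiselev and \v Sver\'ak \cite{KS}
and the moving trapezoid of \cite{KRYZ,MTXX}. The solution is odd in $x_2$,
so it also solves the equation in the half-plane, where its datum is smooth
up to the boundary.

These results do not decide whether $\Sigma_T$ can be nonempty for a datum
that is smooth on all of $\R^2$, since the datum in Theorem \ref{sharp} has
a jump. Thus full regularity for \eqref{loglog} with $\gamma>1$ remains open.
The related question for the Euler equation, whether the vorticity gradient
of a smooth finite-energy solution in the plane can grow double
exponentially, is also open; see \cite{CZ}. We do not prove that weak
solutions are unique, or that \eqref{weak} is necessary.

\vskip .1in
Section \ref{bounds} contains the pointwise bounds and the proof of
Proposition \ref{extra}. Section \ref{partial} proves Theorems \ref{main}
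and \ref{quant} in every dimension $d\ge2$, and Section \ref{loss} proves
Theorem \ref{sharp}. The standard results that we quote are stated in
Appendix \ref{app}.

\section{Pointwise bounds for $\nabla S_ju$ and for difference quotients
of $u$}\label{bounds}

In this section and the next, $d\ge2$ and
\begin{equation}\label{law}
u=\mathsf B\,\nabla\Delta^{-1}P(\Lambda)\theta\quad\mbox{on }\R^d,
\end{equation}
where $\mathsf B$ is a constant antisymmetric matrix. Then $\dv u=0$, and
\eqref{eq} is a special case. Constants may depend on $d$, $\mathsf B$ and
$P$.

Fix a smooth radial function $\chi$ with $0\le\chi\le1$, equal to $1$ for
$|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $j\ge0$ let $S_j$ be the
multiplier with symbol $\chi_j(\xi)=\chi(2^{-j}\xi)$, and set
\[
\Delta_j=S_{j+1}-S_j,\qquad P_j=P(2^j).
\]
Assumption \ref{ass}(3) implies, for each $\eps>0$,
\begin{equation}\label{slow}
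P(\lambda r)\le C_\eps\lambda^\eps P(r)\qquad(r,\lambda\ge1).
\end{equation}
Write $\Delta_ju=K_j*\theta$. Rescaling the symbol of $K_j$ and integrating
by parts, we obtain from Assumption \ref{ass}(2)
\begin{equation}\label{kernel}
|\nabla^kK_j(w)|\le C_{k,m}\,P_j\,2^{j(d-1+k)}(1+2^j|w|)^{-m}
\end{equation}
for all $k,m\ge0$. Each $\nabla^kK_j$ has integral zero. Since $|\xi|^{-1}$
is locally integrable, the kernel of $\theta\mapsto S_0u$ and all its
derivatives are bounded and tend to zero at infinity.

Let $\|\theta\|_{L^1}+\|\theta\|_{L^\infty}\le A$. Summing over $j$ with the
help of \eqref{slow} gives, for $n\ge0$,
\begin{equation}\label{basic}
\begin{aligned}
\|u\|_{L^\infty}&\le CA,&
\|u-S_nu\|_{L^\infty}&\le CA\,2^{-n}P_n,\\
\|\nabla S_nu\|_{L^\infty}&\le CA(1+n)P_n,\quad&
\|\nabla^2S_nu\|_{L^\infty}&\le CA\,2^nP_n .
\end{aligned}
\end{equation}
By Taylor's formula,
\begin{equation}\label{taylor}
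|u(y)-u(x)-\nabla S_nu(x)(y-x)|\le CA\,2^{-n}P_n
\quad\mbox{if }|y-x|\le2^{-n}.
\end{equation}
Define
\[
M_n(x)=\max_{0\le j\le n}|\nabla S_ju(x)|,\qquad
H(x)=\sup_{j\ge0}\frac{|\nabla S_ju(x)|}{P_j}.
\]
As $P$ is nondecreasing,
\begin{equation}\label{Mn}
M_n(x)\le P_n\min\{H(x),\,CA(1+n)\}.
\end{equation}

\begin{prop}\label{max}
For $1<p<\infty$ we have $\|H\|_{L^p}\le C_p\|\theta\|_{L^p}$, and
$C_p\le Cp$ for $p\ge2$.
\end{prop}

\begin{proof}
Let
\[
\widetilde P(\xi)=P_0+\sum_{i\ge0}(P_{i+1}-P_i)(1-\chi_i(\xi)).
\]
This equals $P_0$ for $|\xi|\le1$, and $P_k+(P_{k+1}-P_k)(1-\chi_k)$ for
$2^k\le|\xi|\le2^{k+1}$. Hence $Q=P/\widetilde P$ satisfies the hypothesis of
Theorem \ref{mih}. The matrix function
$F=Q(\Lambda)\mathsf B\nabla^2\Delta^{-1}\theta$ therefore obeys
$\|F\|_{L^p}\le C_p\|\theta\|_{L^p}$ with $C_p$ as stated. Since
$(1-\chi_i)\chi_j=0$ for $i>j$,
\[
\nabla S_ju=P_0S_jF+\sum_{i=0}^j(P_{i+1}-P_i)(S_j-S_iS_j)F .
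\]
For $i<j$ we have $S_iS_j=S_i$. So each of $S_jF$ and $S_iS_jF$ is bounded
pointwise by $C\mathcal MF$, where $\mathcal M$ is the Hardy--Littlewood
maximal operator. The coefficients are nonnegative and add up to
$P_{j+1}\le CP_j$. Thus $H\le C\mathcal MF$, and Theorem \ref{HL} completes
the proof.
\end{proof}

For a weak solution we do not know in advance that any difference quotient
is bounded. We therefore use the truncated quantities
\[
g_n(x)=\sup_y\frac{|u(y)-u(x)|}{\max\{|y-x|,2^{-n}\}} .
\]
They are finite, and they increase to
$g(x)=\sup_{y\ne x}|u(y)-u(x)|/|y-x|$.

\begin{prop}\label{dini}
Let $\omega\ge0$ be nondecreasing, with $\omega(r)/r$ nonincreasing. Suppose
that
\[
|\theta(y)-c|\le\omega\big(\max\{|y-x|,2^{-n}\}\big)
\quad\mbox{for almost every }y.
\]
Then, for every integer $J\ge0$,
\begin{equation}\label{dini1}
g_n(x)\le M_{\min\{n,J\}}(x)+CAP_J+C\sum_{j\ge J}P_j\,\omega(2^{-j}).
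\end{equation}
If $\omega(r)=L(Er)^\sigma$ with $E\ge1$ and $0<\sigma\le1$, then
\begin{align}
g_n(x)&\le C_\sigma P(E)\big(A+L+\min\{H(x),A\log E\}\big),\label{dini2}\\
g_n(x)&\le M_n(x)+C_\sigma(A+L)P(E).\label{dini3}
\end{align}
\end{prop}

\begin{proof}
Fix $y$ and put $\rho=\max\{|y-x|,2^{-n}\}$. If $\rho>1$, use
$\|u\|_{L^\infty}\le CA$. Otherwise choose $k$ with
$2^{-k-1}<\rho\le2^{-k}$, so that $0\le k\le n$. If $k\le J$, then
\eqref{taylor} gives $|u(y)-u(x)|\le\rho\,(M_k(x)+CAP_k)$, which suffices.

Let $k>J$. By \eqref{basic},
\[
|S_Ju(y)-S_Ju(x)|\le\rho\,(M_J(x)+CAP_J).
\]
For $|z-x|\le\rho$, every $j\ge0$ and almost every $w$,
\[
|\theta(z-w)-c|\le\omega(\rho+|w|)
\le(1+2^j|w|)\,\omega(2^{-\min\{j,k\}}).
\]
We may subtract $c$ from $\theta$ in the convolutions with $K_j$ and
$\nabla K_j$. Then \eqref{kernel} gives
\begin{align*}
|\nabla\Delta_ju(z)|&\le CP_j\,\omega(2^{-j})&&(J\le j<k),\\
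|\Delta_ju(z)|&\le C2^{-j}P_j\,\omega(2^{-k})&&(j\ge k).
\end{align*}
The terms with $J\le j<k$ contribute at most
$C\rho\sum P_j\omega(2^{-j})$ to $|u(y)-u(x)|$. By \eqref{slow}, those with
$j\ge k$ contribute at most $C\rho P_k\omega(2^{-k})$. This proves
\eqref{dini1}.

For $\omega(r)=L(Er)^\sigma$ take $J=\lceil\log_2E\rceil$. By \eqref{slow}
we have $P_J\le CP(E)$, and the sum in \eqref{dini1} is at most
$C_\sigma LP(E)$. This gives \eqref{dini3} and, together with \eqref{Mn},
also \eqref{dini2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extra}]
Let $n\to\infty$ in \eqref{dini2} and use Proposition \ref{max}.
\end{proof}

\section{Global partial regularity under condition (\ref{weak})}
\label{partial}

This section proves the following general version of the first two
theorems.

\begin{thm}\label{general}
Theorems \ref{main} and \ref{quant} hold for the equation
$\pp_t\theta+u\cdot\nabla\theta=0$ on $\R^d$, $d\ge2$, with $u$ given by
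\eqref{law}.
\end{thm}

We need two propositions. The first constructs a weak solution and does not
use \eqref{weak}.

\begin{prop}\label{exist}
Let $\theta_0\in L^1\cap L^\infty$. For each $n$ there is a unique
$\theta^n$ that is obtained by transporting $\theta_0$ along the flow of
$S_nu^n$, where $u^n$ is the velocity of $\theta^n$. A subsequence of
$\theta^n$ converges weak-$*$ in $L^\infty$, at every time, to a weak
solution.
\end{prop}

\begin{proof}
The kernel $K^{(n)}$ of $\theta\mapsto S_nu$ is divergence-free, and it is
bounded together with its derivatives. Hence
\[
\pp_tX(a,t)=\int K^{(n)}\big(X(a,t)-X(b,t)\big)\theta_0(b)\,db,
\qquad X(a,0)=a,
\]
is a globally Lipschitz differential equation for the bounded continuous
function $X(a,t)-a$. Its solution is the flow of a divergence-free field
that is smooth in $x$, and we set $\theta^n=\theta_0\circ X^{-1}$.

The $L^1$ and $L^\infty$ norms of $\theta^n$ are constant, so the velocities
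are uniformly bounded. For each test function $\phi$, the functions
$t\mapsto\int\theta^n\phi$ are therefore uniformly Lipschitz. Thus a
subsequence converges weak-$*$ at every time to a weak-$*$ continuous limit
$\theta$ with the same bounds. The kernels $K_j$ are integrable and the
low-frequency kernel vanishes at infinity, so $S_ju^n\to S_ju$ pointwise for
each fixed $j$. By \eqref{basic}, $S_nu^n\to u$ pointwise and boundedly. We
can then pass to the limit in
$\pp_t\theta^n+\dv(\theta^nS_nu^n)=0$.
\end{proof}

From now on we assume \eqref{weak}, and we fix an arbitrary weak solution
and a time $T$. Let $A$ bound $\|\theta(t)\|_{L^1}+\|\theta(t)\|_{L^\infty}$
and let $V$ bound $|u|$ for $t\le T$. The kernel properties just used show
that $u$ and $\nabla S_ju$ are continuous in $(x,t)$. Hence $H$ and $g_n$
are lower semicontinuous. Call a trajectory on $[0,T]$ \emph{good} if
\[
\int_0^TH(x(t),t)\,dt<\infty .
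\]

\begin{prop}\label{flow}
A good trajectory meets no other trajectory. Almost every label $a$ has a
good trajectory $X_t(a)$. For each $t\le T$ the map $X_t$ preserves measure,
its range has full measure, and $\theta(X_t(a),t)=\theta_0(a)$ for almost
every $a$.
\end{prop}

\begin{proof}
Let $x(t)$ be good, let $y(t)$ be any trajectory, and put $z=|y-x|$. Where
$0<z<1$, \eqref{taylor} gives $|\dot z|\le CzP(1/z)(A+H(x(t),t))$, that is,
\[
\Big|\frac{d}{dt}\Phi(1/z)\Big|\le C\big(A+H(x(t),t)\big).
\]
Since $\Phi(\infty)=\infty$, the function $z$ vanishes either identically
or nowhere.

To produce good trajectories we localize the superposition principle. Let
$\varrho$ be either $1$ or $\theta+A+1$. Both are positive bounded solutions
of $\pp_t\varrho+\dv(u\varrho)=0$. Given $R>0$, choose a smooth
nonincreasing function $\zeta$ on $[0,\infty)$ that has compact support and
equals $1$ on $[0,R+3VT]$. Set $\varphi(x,t)=\zeta(|x|+Vt)$ and
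\[
f=-\varrho\,(\pp_t\varphi+u\cdot\nabla\varphi)\ge0,\qquad
\mu=\varphi\varrho+\int_0^tf\,d\tau,\qquad
v=\frac{\varphi\varrho}{\mu}\,u,
\]
with $v=0$ where $\mu=0$. Then $\mu\ge0$ has compact support, $|v|\le V$,
and $\pp_t\mu+\dv(v\mu)=0$. On $B(0,R+2VT)$ we have $\mu=\varrho$ and
$v=u$. Theorem \ref{sup} provides a measure $\eta$ on the integral curves
of $v$ whose marginal at time $t$ is $\mu(\cdot,t)\,dx$. The curves that
start in $B(0,R+VT)$ are trajectories of $u$, and the others never enter
$B(0,R)$.

Take first $\varrho=1$. By Proposition \ref{max},
\[
\int_{\{|x(0)|<R\}}\int_0^TH(x(t),t)\,dt\,d\eta
\le\int_0^T\!\!\int_{B(0,R+VT)}H\,dx\,dt<\infty .
\]
So $\eta$-almost every curve starting in $B(0,R)$ is good. By inner
regularity these curves are exhausted, up to an $\eta$-null set, by
countably many compact sets of good curves. On each such set, evaluation at
$t=0$ is continuous and injective. Since $R$ is arbitrary, we obtain a Borel
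set $\mathcal G$ of full measure whose labels have good trajectories
$X_t(a)$ depending in a Borel way on $a$. Each $X_t$ is injective on
$\mathcal G$, and hence maps Borel sets to Borel sets.

For either choice of $\varrho$, $\eta$-almost every curve starting in
$B(0,R+VT)$ has its label $a$ in $\mathcal G$, and so coincides with
$X_t(a)$. Thus $X_t$ pushes $\varrho(\cdot,0)\,dx$ forward to
$\varrho(\cdot,t)\,dx$. The case $\varrho=1$ shows that $X_t$ preserves
measure and that $X_t(\mathcal G)$ has full measure. The other case gives,
for every bounded Borel set $W\subset\mathcal G$,
\[
\int_W\theta_0\,da=\int_{X_t(W)}\theta(x,t)\,dx
=\int_W\theta(X_t(a),t)\,da .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Existence and Theorem \ref{main}(a) follow from the two propositions,
because $T$ is arbitrary. We may now take
$A=\|\theta_0\|_{L^1}+\|\theta_0\|_{L^\infty}$. The rest of the proof has
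five steps. The first three prove Theorem \ref{main} and the last two prove
Theorem \ref{quant}.

\vskip .1in
\emph{Step 1. A differential inequality along one trajectory.}
Suppose that $\theta_0$ is locally H\"older continuous on $U$ with exponent
$\sigma\in(0,1]$. Since $\theta_0$ is bounded, for $a\in U$ we have
\begin{equation}\label{L}
|\theta_0(b)-\theta_0(a)|\le L|b-a|^\sigma\qquad(b\in\R^d),
\end{equation}
with $L$ locally uniform in $a$. Let $x(t)$ be any trajectory with label
$a$, and define
\[
E_n(t)=\exp\int_0^tg_n(x(\tau),\tau)\,d\tau,\qquad
E(t)=\lim_{n\to\infty}E_n(t)\in[1,\infty].
\]
Each $E_n$ is Lipschitz, because $g_n\le2^{n+1}V$. If $y(t)$ is any
trajectory, then $z=\max\{|y-x|,2^{-n}\}$ satisfies
$|\dot z|\le g_n(x(t),t)\,z$. Therefore
\begin{equation}\label{bilip}
E_n(t)^{-1}z(0)\le z(t)\le E_n(t)\,z(0).
\end{equation}
Combining this with \eqref{L} and Proposition \ref{flow}, we get for every
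$t\le T$ and almost every $y$
\begin{equation}\label{modulus}
|\theta(y,t)-\theta_0(a)|
\le L\big(E_n(t)\max\{|y-x(t)|,2^{-n}\}\big)^\sigma .
\end{equation}
So \eqref{dini2} applies at the point $x(t)$ and gives
\begin{equation}\label{ode}
\frac{\dot E_n}{E_n}=g_n(x(t),t)
\le C_\sigma P(E_n)\big(A+L+\min\{H(x(t),t),A\log E_n\}\big).
\end{equation}
We use the first entry of the minimum, integrate, and let $n\to\infty$:
\begin{equation}\label{Phi}
\Phi(E(t))\le C_\sigma(A+L)t+C_\sigma\int_0^tH(x(\tau),\tau)\,d\tau .
\end{equation}
By \eqref{weak}, $E(T)$ is finite on every good trajectory with label in
$U$. The second entry of the minimum gives
\[
\int_1^{E(T)}\frac{dr}{r\,P(r)(1+\log r)}\le C_\sigma(A+L)T .
\]
Under \eqref{osg}, therefore, $E(T)$ is finite on every trajectory with
label in $U$. If in addition $\theta_0\in C^\sigma$, then $L$ is independent
of $a$. In that case \eqref{ode} bounds $g$, and hence $\nabla u$, uniformly
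on $\R^d\times[0,T]$.

\vskip .1in
\emph{Step 2. From one trajectory to a tube.}
Let $U_T$ be the set of labels $a\in U$ that have a trajectory $x(t)$ with
$E_*:=E(T)<\infty$. Fix such an $a$. Let $r>0$ be so small that
$B(a,r)\subset U$ and \eqref{L} holds, with one constant $L$, at every point
of this ball.

Let $y(t)$ be any trajectory with label $b\in B(a,r)$, and let
$\widetilde E_n$ be the function attached to it in Step 1. Letting
$n\to\infty$ in \eqref{bilip} gives $|y(t)-x(t)|\le E_*r$. Doing the same in
\eqref{modulus} and using the triangle inequality, we find for almost every
$w$
\[
|\theta(w,t)-\theta_0(b)|\le L\big(E_*|w-y(t)|\big)^\sigma+\eps,
\qquad\eps=2L(E_*^2r)^\sigma .
\]
We also have \eqref{modulus} for the trajectory $y(t)$ itself. Hence
Proposition \ref{dini} applies at $y(t)$ with
\[
\omega(\rho)=\min\big\{L(\widetilde E_n\rho)^\sigma,\,
L(E_*\rho)^\sigma+\eps\big\}
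\le L(E_*\rho)^\sigma+(\eps L)^{1/2}(\widetilde E_n\rho)^{\sigma/2}.
\]
Take $J=\lceil\log_2E_*\rceil$ in \eqref{dini1}. Using \eqref{Mn} and
$\sum_jP_j2^{-j\sigma/2}<\infty$, we obtain
\begin{equation}\label{near}
g_n(y(t),t)\le\Gamma+C_\sigma L\big(E_*^2\,r\,\widetilde E_n(t)\big)^{\sigma/2},
\end{equation}
where $\Gamma=C_\sigma(A+L)P(E_*)(1+\log E_*)$. Now decrease $r$ until
\[
C_\sigma L\big(E_*^2\,r\,e^{(\Gamma+2)T}\big)^{\sigma/2}\le1 .
\]
As long as $\widetilde E_n\le e^{(\Gamma+2)T}$, \eqref{near} gives
$g_n(y(t),t)\le\Gamma+1$, and so $\widetilde E_n\le e^{(\Gamma+1)T}$. By
continuity this persists on $[0,T]$, for every $n$. Thus
\begin{equation}\label{tube}
g(y(t),t)\le\Gamma+1\qquad(0\le t\le T)
\end{equation}
for every trajectory with label in $B(a,r)$.

It follows that $U_T$ is open. By \eqref{bilip}, its labels have unique
trajectories, and $X_t$ is locally bi-Lipschitz on $U_T$, uniformly in
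$t\le T$. Every point $(w,t)$ with $|w-x(t)|<r/E_*$ lies on some trajectory,
whose label belongs to $B(a,r)$ by \eqref{bilip}. So the set
\[
\mathcal O=\{(X_t(a),t):\ a\in U_T,\ 0\le t\le T\}
\]
contains a tube around each of its trajectories, and it is relatively open
in $\R^d\times[0,T]$. On $\mathcal O$ the velocity is locally Lipschitz in
$x$ by \eqref{tube}, and $\theta=\theta_0\circ X_t^{-1}$.

\vskip .1in
\emph{Step 3. Higher regularity.}
Let $\theta_0\in C^s_{\rm loc}(U)$. Say that a function is of class
$\alpha$ if it is $C^\alpha$ in $x$ near each point of $\mathcal O$, locally
uniformly in $t$. Only noninteger $\alpha$ will be used. By Step 2, $\theta$
is of class $\min\{s,1/2\}$.

Suppose that $\theta$ is of class $\alpha>0$. Near a given point of
$\mathcal O$ write $\theta=\phi\theta+(1-\phi)\theta$, where $\phi$ is a
cutoff with small support that equals $1$ near the point. Then
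$\|K_j*(\phi\theta)\|_{L^\infty}\le CP_j2^{-j(1+\alpha)}$. By
\eqref{kernel}, the velocity of $(1-\phi)\theta$ has bounded derivatives of
all orders near the point. In view of \eqref{slow}, $u$ is of class
$\alpha'$ for every $\alpha'\in(1,1+\alpha)$.

By the regular dependence of solutions of differential equations on their
initial values, $X_t$ is then a local $C^{\alpha'}$ diffeomorphism on $U_T$,
uniformly in $t\le T$. Hence $\theta=\theta_0\circ X_t^{-1}$ is of class
$\min\{s,\alpha'\}$. Iteration shows that $\theta$ is of class $s$, so every
label in $U_T$ is regular on $[0,T]$.

By Step 1, $U\setminus U_T$ is a null set, and it is empty under
\eqref{osg}. If $U=\R^d$, the open set $X_t(U_T)$ has full measure by
Proposition \ref{flow}. This proves Theorem \ref{main}(b) and (c).

\vskip .1in
\emph{Step 4. The distribution of $\nabla\theta$.}
Apply Steps 1 and 2 with $U=\R^d$, $\sigma=1$ and
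$L=\|\nabla\theta_0\|_{L^\infty}$. Then $\theta(\cdot,t)$ is locally
Lipschitz on $X_t(U_T)$. By \eqref{modulus},
$|\nabla\theta(X_t(a),t)|\le LE(t)$ for almost every $a$.

Let $h(a)=\int_0^tH(X_\tau(a),\tau)\,d\tau$. Since the flow preserves
measure, \eqref{Phi} and Proposition \ref{max} give constants
$C_1,C_2\ge1$ with
\[
\Phi(E(t))\le C_1Nt+C_1h(a),\qquad \|h\|_{L^p}\le C_2\,pNt\quad(p\ge2).
\]
Put $C=2eC_1C_2$ and $p=\Phi(\lambda)/(CNt)$, which is at least $2$ by
hypothesis. If $E(t)>\lambda$, then
$h(a)>\Phi(\lambda)/(2C_1)=eC_2\,pNt$. By Chebyshev's inequality such labels
form a set of measure at most $e^{-p}$. This proves Theorem
\ref{quant}(a).

\vskip .1in
\emph{Step 5. The $L^p$ bound for $\nabla u$.}
Assume the hypotheses of Theorem \ref{quant}(b). In this step constants may
depend on $p$, $T$ and $\theta_0$, but not on $n$. Set
\[
F_n(t)=\|M_n(\cdot,t)\|_{L^p},\qquad
Y(a,t)=\int_0^tM_n(X_\tau(a),\tau)\,d\tau .
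\]
For each $n$ the function $F_n$ is bounded, by \eqref{Mn} and Proposition
\ref{max}. Also $\|Y(\cdot,t)\|_{L^p}\le\int_0^tF_n\,d\tau$. From
\eqref{modulus}, \eqref{dini3} and the bound on $P$,
\[
\frac{d}{dt}\log E_n\le M_n(X_t(a),t)+C(1+\log E_n).
\]
Gronwall's inequality gives
\begin{equation}\label{EY}
\log E_n\le C(1+Y).
\end{equation}

Consider the symbol $\ell_n=1+\sum_{i=0}^n(1-\chi_i)$. On the support of
$\chi_{n+1}$ it is at least $c\log(2+|\xi|)$, and its derivatives of order
$k\ge1$ are $O(|\xi|^{-k})$. So $P\chi_{n+1}/\ell_n$ satisfies the
hypothesis of Theorem \ref{mih} uniformly in $n$. Since $S_j=S_jS_{n+1}$ for
$j\le n$, we have $M_n\le C\mathcal M(\nabla S_{n+1}u)$. Consequently
\[
F_n\le C\|\theta\|_{L^p}+C\|Z\|_{L^p},\qquad
Z=\sum_{i=0}^n|\theta-S_i\theta| .
\]
At the point $X_t(a)$, for almost every $a$, \eqref{modulus} gives
\[
|\theta-S_i\theta|\le C\min\{1,(2^{-i}E_n)^\sigma\}\qquad(0\le i\le n).
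\]
Where $Y\ge1$, this and \eqref{EY} imply $Z\le C(1+\log E_n)\le CY$. Where
$Y<1$ we have $E_n\le C$, and so
\[
|\theta-S_i\theta|\le C\,2^{-i\sigma(1-1/p)}\,|\theta-S_i\theta|^{1/p}.
\]
The $L^p$ norms of the right-hand sides have a bounded sum, because
$\|\theta-S_i\theta\|_{L^1}\le CA$. Altogether
\[
F_n(t)\le C+C\int_0^tF_n(\tau)\,d\tau .
\]
Thus $\|\nabla S_nu\|_{L^p}\le F_n\le C$ on $[0,T]$. Letting $n\to\infty$
proves Theorem \ref{quant}(b).
\end{proof}

\section{Loss of regularity when (\ref{osg}) fails}\label{loss}

We return to \eqref{eq} and prove Theorem \ref{sharp}. We first estimate
the velocity generated by a trapezoid near the origin, and then use the
estimate in a barrier argument. Write
\[
G(\lambda)=\int_1^\lambda P(r)\,\frac{dr}{r},\qquad
W(r)=\{x:\ r<x_1<1,\ 0<x_2<x_1\}.
\]

\begin{prop}\label{hyp}
There are constants $c>0$ and $\kappa\in(0,1/4)$, depending only on $P$,
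with the following property. Let $\theta$ be odd in each variable, with
$\|\theta\|_{L^1}\le49\pi$. Suppose that $-1\le\theta\le0$ in the first
quadrant and that $\theta=-1$ on $W(r)$, where $r>0$. If
$r/2\le x_1\le\kappa$, then
\begin{align*}
u_1(x)&\le-c\,x_1G(1/x_1)&&\mbox{for }0\le x_2\le2x_1,\\
u_2(x)&\ge c\,x_1G(1/x_1)&&\mbox{for }x_2=2x_1 .
\end{align*}
\end{prop}

\begin{proof}
Let $G_n=\sum_{j=0}^{n-1}P_j$. By Assumption \ref{ass}(3),
$P_{n-k}/P_n\to1$ for each fixed $k$, and so $P_n=o(G_n)$. All error terms
below are uniform in $\theta$. The symmetry gives $u(0)=0$ and
\[
\nabla S_nu(0)=\mathrm{diag}(-\Omega_n,\Omega_n),\qquad
\Omega_n=S_nP(\Lambda)\mathcal T\theta(0),
\]
where $\mathcal T=\pp_1\pp_2\Delta^{-1}$ has the kernel
$k(y)=-y_1y_2/(\pi|y|^4)$.

The functions $P(2^j\,\cdot)/P_j$ tend to $1$ on $[1,4]$, and their
derivatives of each order are uniformly bounded. Hence they converge to $1$
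in $C^\infty([1,4])$. The kernel of $(P(\Lambda)-P_j)\Delta_j\mathcal T$
therefore has $L^1$ norm $o(P_j)$, and
\[
\Omega_n=\sum_{j=0}^{n-1}P_j\,\Delta_j\mathcal T\theta(0)+o(G_n).
\]
The kernel of $S_0\mathcal T$ is bounded and equals $k(y)+O(|y|^{-3})$ at
infinity. By scaling, the numbers
\[
e_j=S_j\mathcal T\theta(0)-\int_{|y|>2^{-j}}k\theta\,dy
\]
are bounded by $C\|\theta\|_{L^\infty}$. We have
\[
\Delta_j\mathcal T\theta(0)=q_j+e_{j+1}-e_j,\qquad
q_j=\int_{2^{-j-1}<|y|<2^{-j}}k\theta\,dy .
\]
Since $P$ is monotone, summation by parts gives
$\sum_{j<n}P_j(e_{j+1}-e_j)=O(P_n)$. Thus
\[
\Omega_n=\sum_{j=0}^{n-1}P_jq_j+o(G_n).
\]

Given $x$ as in the statement, choose $n$ with $2^{-n-1}<|x|\le2^{-n}$. The
sign condition gives $k\theta\ge0$ everywhere. Since $r\le2^{1-n}$, the
sector $\{2^{-j-1}<|y|<2^{-j},\ 0<y_2<y_1\}$ lies in $W(r)$ for
$0\le j\le n-3$. For these $j$, the sector and its three reflections give
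$q_j\ge(\log2)/\pi$. Hence $\Omega_n\ge G_n/5$ for large $n$. By
\eqref{taylor} and $|x|\le\sqrt5\,x_1$,
\[
u(x)=\Omega_n(-x_1,x_2)+O(P_nx_1).
\]
Finally $G(1/x_1)\le G(2^{n+3})\le CG_n$. Both inequalities follow once $n$
is large, which we ensure by taking $\kappa$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\zeta$ be a smooth odd nondecreasing function that equals $0$ on
$[0,1/4]$ and $1$ on $[1/2,\infty)$. Let $0\le\phi\le1$ be smooth and
radial, equal to $1$ for $|x|\le6$ and to $0$ for $|x|\ge7$. For
$0<r_0\le\kappa$ set
\[
\theta_0(x)=-\sgn(x_2)\,\zeta(x_1/r_0)\,\phi(x).
\]
This datum has the stated properties, and it equals $-1$ on
\[
D=\{x:\ x_1\ge r_0/2,\ x_2>0,\ |x|\le6\}.
\]
Let $\theta^n$ be the approximations in Proposition \ref{exist}. By
uniqueness they are odd in each variable. Their flows therefore preserve
each open quadrant, and $-1\le\theta^n\le0$ in the first one. The velocities
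$S_nu^n$ are bounded by a constant $V$ that is independent of $n$ and $r_0$.

Define $r(t)$ by
\[
\dot r=-\frac c2\,r\,G(1/r),\qquad r(0)=r_0 .
\]
We have $G(\lambda)\ge\frac12P(\sqrt\lambda)\log\lambda$. Since \eqref{osg}
fails, $r$ reaches zero at the finite time
\[
T_*=\frac2c\int_{1/r_0}^\infty\frac{d\lambda}{\lambda\,G(\lambda)} .
\]
Fix $r_0$ so small that $VT_*\le\kappa/2$.

Let $T'<T_*$. We claim that, for all large $n$,
\begin{equation}\label{claim}
\theta^n(\cdot,t)=-1\ \mbox{ on }W(r(t))\qquad(0\le t\le T').
\end{equation}
This holds at $t=0$. Let $[0,\tau]\subset[0,T']$ be the largest interval on
which it holds; the interval is closed because $\theta^n$ is continuous for
$x_2>0$. Consider the larger trapezoid
\[
W'_t=\{x:\ r(t)/2<x_1<2,\ 0<x_2<2x_1\}.
\]
For $t\le\tau$, Proposition \ref{hyp} applies to $\theta^n$. On the part of
$\pp W'_t$ where $x_1\le\kappa$ it gives
\begin{align*}
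u^n_1-\dot r/2&\le-\tfrac c4\,r\,G(1/r)&&\mbox{if }x_1=r/2,\\
u_2^n-2u_1^n&\ge3c\,x_1G(1/x_1)&&\mbox{if }x_2=2x_1 .
\end{align*}
The right-hand sides are bounded away from zero for $t\le T'$, and
$\|u^n-S_nu^n\|_{L^\infty}\to0$ by \eqref{basic}. So for large $n$, and
$t\le\tau$, the flow of $S_nu^n$ crosses these two pieces of the boundary
strictly outward.

Let $y(t)$ be a curve of this flow with $y(\tau)\in W'_\tau$. We show that
$y(0)\in D$. This is clear if $y(t)\in W'_t$ for all $t\le\tau$, because
$W'_0\subset D$. Otherwise let $t_1<\tau$ be the last time at which
$y(t_1)\notin W'_{t_1}$. Then $y(t_1)\in\pp W'_{t_1}$ and $y_2(t_1)>0$. As
the curve enters the trapezoid at this time, the previous paragraph forces
$y_1(t_1)>\kappa$. Hence $y_1(0)\ge\kappa/2\ge r_0/2$ and $|y(0)|\le5$, and
again $y(0)\in D$.

Thus $\theta^n(\cdot,\tau)=-1$ on $W'_\tau$. This set contains all points
of the open upper half-plane within some positive distance of
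$W(r(\tau))$. Since the speed is at most $V$, the identity in
\eqref{claim} continues to hold slightly beyond $\tau$. Therefore
$\tau=T'$, which proves the claim.

Let $\theta$ be a weak solution obtained as a limit of the $\theta^n$. It
is odd in each variable, so the origin is a trajectory. By \eqref{claim},
$\theta(\cdot,t)=-1$ on $W(r(t))$ for all $t<T_*$. Weak-$*$ continuity and
the symmetry give the stated formula for $\theta(\cdot,T_*)$, which has no
continuous representative near the origin. A regular label has only one
trajectory, so $0\in\Sigma_{T_*}$.
\end{proof}

\appendix

\section{Multipliers, maximal functions and superposition}\label{app}

Three standard theorems were used above. The first is the
Mihlin--H\"ormander theorem \cite[Theorem 6.2.7]{Gr}.

\begin{thm}\label{mih}
Suppose that $|\pp^\alpha Q(\xi)|\le B|\xi|^{-|\alpha|}$ on
$\R^d\setminus\{0\}$ for $|\alpha|\le[d/2]+1$. Then, for $1<p<\infty$, the
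multiplier with symbol $Q$ has norm at most $C_dB\max\{p,(p-1)^{-1}\}$ on
$L^p(\R^d)$.
\end{thm}

The second collects the properties of the maximal operator
\cite[Section 2.1]{Gr}.

\begin{thm}\label{HL}
For $1<p<\infty$, $\|\mathcal Mf\|_{L^p}\le C_d\frac p{p-1}\|f\|_{L^p}$. If
$\phi$ is a Schwartz function, then
$|\lambda^d\phi(\lambda\,\cdot)*f|\le C_\phi\mathcal Mf$ for all $\lambda>0$.
\end{thm}

The third is the superposition principle \cite[Theorem 8.2.1]{AGS}, in the
case of a bounded field.

\begin{thm}\label{sup}
Let $v$ be a bounded Borel vector field on $\R^d\times[0,T]$. Let $\mu_t$
be a narrowly continuous family of finite positive measures of equal mass
that solves $\pp_t\mu+\dv(v\mu)=0$. Then there is a finite Borel measure
$\eta$ on $C([0,T];\R^d)$, concentrated on the absolutely continuous
solutions of $\dot x=v(x,t)$, whose image under evaluation at time $t$ is
$\mu_t$ for every $t$.
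\end{thm}

\end{document}
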